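\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\Adeles}{{\mathbf A}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}

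\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[Two-torsion obstructions on general K3 surfaces]{Two-torsion obstructions to the Hasse principle on general K3 surfaces of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brauer class of order two on a general K3 surface of degree $2$ comes from a net of quadrics in $\bP^5$, from a cubic fourfold containing a plane, or from a double cover of $\bP^2\times\bP^2$. We determine, over every number field, which of these types can obstruct the Hasse principle. The first never does. The second and the third each do, on a set of surfaces that is Zariski dense in moduli.
\end{abstract}

\maketitle

%****************************************************************************
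\section{Introduction}

Let $k$ be a number field with ring of adeles $\Adeles$, and let $X$ be a smooth, projective, geometrically integral $k$-variety. As Manin observed~\cite{Manin}, for each $\alpha\in\Br(X)$ the reciprocity law confines $X(k)$ to the set
\[
X(\Adeles)^\alpha:=\Big\{(P_v)\in X(\Adeles) : \sum_v\inv_v\alpha(P_v)=0\Big\}.
\]
We say that $\alpha$ \defi{obstructs the Hasse principle} if this set is empty while $X(\Adeles)$ is not. Constant classes, those coming from $\Br(k)$, never obstruct. A class is \defi{transcendental} if it remains nonzero on $\Xbar=X\times_k\kbar$. On a K3 surface of geometric Picard rank $1$ the group $H^1(k,\Pic\Xbar)$ vanishes, so every nonconstant class is transcendental.

Van Geemen~\cite[\S9]{vG} showed that the Brauer classes of order $2$ on a complex K3 surface of degree $2$ and Picard rank $1$ are of three types. Each type is described by a symmetric matrix $M$ of forms in $x=(x_0,x_1,x_2)$.
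\begin{itemize}
\item \defi{Type I} (an intersection of three quadrics in $\bP^5$): $M$ is a $6\times6$ matrix of linear forms.
\item \defi{Type II} (a cubic fourfold containing a plane):
\begin{equation}\label{eq:block}
M=\begin{pmatrix}a&b^t\\ b&N\end{pmatrix},
\end{equation}
where $a$ is a cubic form, $b$ is a column of three quadratic forms, and $N$ is a $3\times3$ matrix of linear forms.
\item \defi{Type III} (a double cover of $\bP^2\times\bP^2$ branched in bidegree $(2,2)$): $M$ is as in~\eqref{eq:block}, with
\[
b=\begin{pmatrix}B\\C\\0\end{pmatrix},\qquad N=\begin{pmatrix}D&E&0\\E&F&0\\0&0&-1\end{pmatrix},
\]
where $a,B,C,D,E,F$ are quadratic forms.
\end{itemize}
Put $f=-\det M$ in type I and $f=\det M$ in types II and III, and let $X_M\subset\bP(1,1,1,3)$ be the surface $w^2=f(x)$. When $X_M$ is smooth it is a K3 surface of degree $2$, and the Clifford invariant of $M$ defines a class $\alpha_M\in\Br(X_M)[2]$; see~\S\ref{s:Clifford}.

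All three types have been used in arithmetic. Hassett and V\'arilly-Alvarado~\cite[Theorem~1.1]{HVA} found by computer a matrix of type III over $\bQ$ for which $X_M$ has geometric Picard rank $1$ and $\alpha_M$ obstructs the Hasse principle. Their construction was later applied to twisted derived equivalences in~\cite{ADPZ}. Obstructions to weak approximation over $\bQ$ were obtained from type II in~\cite{HVAV} and from type I in~\cite{MSTVA}. For these two types the question of the Hasse principle was left open, in both cases because of difficulties at the real place; see~\cite[\S1]{HVA} and~\cite[\S5.5]{MSTVA}. In another direction, obstructions of order $3$ on K3 surfaces of degree $2$ over $\bQ$ were found by Corn and Nakahara~\cite{CN} (algebraic) and by Berg and V\'arilly-Alvarado~\cite{BVA} (transcendental).

We settle the question for all three types and all number fields.

\begin{theorem}\label{thm:main}
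Let $k$ be a number field.
\begin{enumerate}
\item In the space of matrices of type II, and in the space of matrices of type III, there is a Zariski dense set of $k$-points $M$ such that $X_M$ is a K3 surface of geometric Picard rank $1$ and $\alpha_M$ is a transcendental class that obstructs the Hasse principle on $X_M$. For either type, these surfaces are Zariski dense in the moduli space of K3 surfaces of degree~$2$.
\item The surfaces in \textup{(1)} can be chosen so that those of type II have a zero-cycle of degree $1$, and those of type III have no point over any extension of $k$ of odd degree.
\item If $M$ is a matrix of type I over $k$ and $X_M$ is smooth, then $\alpha_M$ does not obstruct the Hasse principle. Moreover, let $X$ be any K3 surface over $k$ with $\Pic\Xbar=\bZ h$ and $h^2=2$. Then no class in $\Br(X)$ whose image in $\Br(\Xbar)$ has type I obstructs the Hasse principle.
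\end{enumerate}
\end{theorem}

Zariski density in (1) cannot be strengthened to a positive proportion: by Proposition~\ref{prop:density}, the matrices for which $\alpha_M$ obstructs the Hasse principle have density zero.

\begin{remarks}\
\begin{enumerate}
\item Real places contribute nothing to our obstructions, as $k$ may have none. Each obstruction is concentrated at a single finite place, which is $2$-adic in type II and odd in type III. An obstruction at a place dividing the order of the class also occurs in~\cite{BVA}.
\item The main global difficulty comes from the primes modulo which $M$ has a point of corank $2$. The natural model of $X_M$ is not regular there, so the constancy criterion of~\cite[\S4.1]{HVA} does not apply, and the invariants can indeed be nonconstant (\S\ref{s:density}). We fix $N$ and $b$ and vary only $a$, in such a way that the harmful primes all divide one element of an auxiliary number field. We then use Dirichlet's theorem and reciprocity, as in Hasse's proof of the local-global principle for quaternary quadratic forms. This is an existence proof: it needs no machine computation, and we give no numerical example.
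\item Part (3) rests on a local statement. Over any $p$-adic field, a class $\alpha_M$ of type I vanishes on at least half of the points of $X_M$, measured by volume. The proof is a computation of local densities with Weil's index~\cite{Weil}. Integrals weighted by the invariants of a Brauer class were used by Groechenig, Wyss and Ziegler~\cite{GWZ} in the setting of Higgs bundles.
\end{enumerate}
\end{remarks}

\subsection*{Outline of the paper}
In~\S\ref{s:Clifford} we recall the classes $\alpha_M$ and van Geemen's classification. Section~\ref{s:nets} treats type I. In~\S\ref{s:local} we produce open sets of matrices of types II and III over local fields for which the invariants of $\alpha_M$ are constant. We assemble these into global counterexamples in~\S\ref{s:global}, where the proof of Theorem~\ref{thm:main} is completed. The density statement is proved in~\S\ref{s:density}.

%****************************************************************************
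\section{Clifford classes}\label{s:Clifford}

Let $M$ be a matrix of one of the three types over a field of characteristic $0$, and write $q_x(y)=y^tM(x)y$. In types II and III the variables are $y=(y_0,y_1,y_2,y_3)$. The signed discriminant of $q_x$ is $f(x)$, and rescaling $x$ replaces $q_x$ by a similar form.

Suppose that $X=X_M$ is smooth. Then $M(x)$ has corank at most $1$ for every $x\in\bP^2$, since $f$ is singular at a point of larger corank. Over the function field of $X$, the form $q_x$ has even rank and trivial discriminant, so its Clifford invariant $\alpha_M$ depends only on its similarity class. The following description is well known; compare~\cite{HVAV,HVA,MSTVA}.

\begin{lemma}\label{lem:evaluate}
The class $\alpha_M$ lies in $\Br(X)[2]$. Let $L$ be an extension of the ground field, and let $P\in X(L)$ lie above $x\in\bP^2(L)$. Then $\alpha_M(P)$ is the class of the even Clifford algebra of any nondegenerate subform of $q_x$ of codimension $1$. In particular, in types II and III, we have $\alpha_M(P)=0$ if and only if $q_x$ contains a hyperbolic plane over $L$.
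\end{lemma}

\begin{proof}
Over the local ring of $X_L$ at $P$, the given subform lifts to a regular subform $q'$, and $q\simeq q'\perp\langle t\rangle$. Since $q$ has trivial discriminant over the function field, its Clifford invariant is the class of the even Clifford algebra of $q'$~\cite[Chapter~V, \S3]{Lam}. This algebra is Azumaya at $P$. For the last assertion, recall that the even Clifford algebra of a nondegenerate ternary form is split exactly when the form is isotropic.
\end{proof}

In type III the lemma gives $\alpha_M=(B^2-aD,a)$. After $B$, $C$, $E$ and $w$ are rescaled by $2$, the pair $(X_M,\alpha_M)$ is the one in~\cite[Theorem~1.1]{HVA}.

\begin{theorem}[{\cite[\S9]{vG}; see also \cite[Theorem~1.1]{IOOV} and \cite[\S2]{HVA}}]\label{thm:vG}
Let $X$ be a K3 surface over an algebraically closed field of characteristic $0$, with $\Pic X=\bZ h$ and $h^2=2$. Every class of order $2$ in $\Br(X)$ equals $\alpha_M$ for a presentation $X=X_M$ of exactly one of the three types, and each type occurs. In type I, the class $\alpha_M$ determines the line bundle $\coker\big(M\colon\calO(-1)^6\to\calO^6\big)$ on the branch sextic, and the lifts of $\alpha_M$ to $H^2(X,\mu_2)$ have odd intersection with $h$.
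\end{theorem}

This defines the \defi{type} of a class of order $2$. It also shows that, for each type, the map $M\mapsto X_M$ dominates the moduli space, and that the geometric generic surface $X_M$ has Picard rank~$1$.

For a $p$-adic field $K$, we write $\calO$ for its ring of integers, $\pi$ for a uniformizer, and $\bF_r$ for its residue field.

%****************************************************************************
\section{Nets of quadrics}\label{s:nets}

\subsection{Local points with trivial invariant}

\begin{proposition}\label{prop:nets local}
Let $M$ be a matrix of type I over a local field $K$ of characteristic $0$, with $X=X_M$ smooth. If $X(K)\neq\emptyset$, then $\alpha_M(P)=0$ for some $P\in X(K)$.
\end{proposition}

\begin{proof}
It suffices to find $x\in K^3$ such that $q_x$ is hyperbolic. The complex case is trivial. The real case was noted in~\cite[\S5]{MSTVA}: along a general path from $x$ to $-x$ in $\bR^3\setminus\{0\}$, the signature of $q_x$ moves in steps of $2$ from an even integer to its negative, so it takes the value $0$.

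Now let $K$ be $p$-adic. Fix an additive character $\psi$ that is trivial on $\calO$ but not on $\pi^{-1}\calO$, and normalize Haar measure by $\vol(\calO)=1$. Put $V_j=\pi^{-j}\calO^6$ and
\[
G_j(x)=\int_{V_j}\psi(q_x(y))\,dy.
\]
We use two results of Weil~\cite[\S\S24--28]{Weil}. First, if $f(x)\ne0$, then
\[
G_j(x)=\gamma(q_x)\,|2^6f(x)|^{-1/2}\qquad\text{for } j\gg0,
\]
where $\gamma$ is a character of the Witt group of $K$. Second, on forms of even rank and trivial discriminant, $\gamma$ is the Clifford invariant, viewed in $\{\pm1\}$. Applying the latter to $\langle1,-t\rangle\otimes q_x$, we get
\begin{equation}\label{eq:scaling}
\gamma(q_{tx})=(t,f(x))\,\gamma(q_x)\qquad\text{for }t\in K^\times,
\end{equation}
where $(\ ,\ )$ is the Hilbert symbol.

Let $\Omega=\calO^3\setminus\pi^2\calO^3$, and let $Y\subset K^6$ be the set of $y$ such that $q_x(y)\in\calO$ for all $x\in\calO^3$. The function $x\mapsto\psi(q_x(y))$ is a character, so
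\[
\int_\Omega\psi(q_x(y))\,dx=\mathbf 1_Y(y)-r^{-6}\,\mathbf 1_Y(\pi y).
\]
Integrating over $y\in V_j$ gives
\begin{equation}\label{eq:positive}
\int_\Omega G_j(x)\,dx=\vol(Y\cap V_j)-\vol(Y\cap V_{j-1})\ \ge\ 0.
\end{equation}
For $f(x)\neq0$, let $V_j^\#$ be the dual of $V_j$ for the bilinear form $2M(x)$. Then
\[
|G_j(x)|^2=\int_{V_j}\psi(q_x(y'))\int_{V_j}\psi(2y^tM(x)y')\,dy\,dy'\le\vol(V_j)\vol(V_j^\#)=|2^6f(x)|^{-1}.
\]
Since the sextic $f=0$ is smooth, $f$ is a local coordinate near each of its zeros in $\Omega$. Hence the measure $d\mu=|f(x)|^{-1/2}dx$ is finite on the compact set $\Omega$. By dominated convergence and~\eqref{eq:positive},
\[
J:=\int_\Omega\gamma(q_x)\,d\mu\ \ge\ 0.
\]

The measure $\mu$ is invariant under scaling by $K^\times$, because $f$ has degree $6$. The set $\Omega$ is a fundamental domain for scaling by $\pi^2$, which preserves $\gamma(q_x)$. Thus $J=\int_\Omega\gamma(q_{tx})\,d\mu$ for every $t\in K^\times$. Average over $t\in K^\times/K^{\times2}$. By~\eqref{eq:scaling}, only the points where $f(x)$ is a square contribute, and we obtain
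\[
\mu(\Omega_+)-\mu(\Omega_-)=J\ge0,\qquad\text{where }\ \Omega_\pm=\{x\in\Omega: f(x)\in K^{\times2},\ \gamma(q_x)=\pm1\}.
\]
As $X$ is smooth and has a $K$-point, it has one with $w\neq0$. So the open set $\Omega_+\cup\Omega_-$ is nonempty, and therefore $\mu(\Omega_+)>0$. For $x\in\Omega_+$, the form $q_x$ has trivial discriminant and trivial Clifford invariant, so it is hyperbolic.
\end{proof}

\subsection{Classes that become of type I over $\kbar$}

Such a class need not come from a matrix over $k$, because the ambient $\bP^5$ may be twisted.

\begin{proposition}\label{prop:nets global}
Let $X$ be a K3 surface over a number field $k$, with $\Pic\Xbar=\bZ h$, $h^2=2$ and $X(\Adeles)\neq\emptyset$. If the image of $\beta\in\Br(X)$ in $\Br(\Xbar)$ has type I, then $X(\Adeles)^\beta\neq\emptyset$.
\end{proposition}

\begin{proof}
Since $X(\Adeles)\ne\emptyset$, the class $h$ comes from $\Pic X$, so $X$ has an equation $w^2=f(x)$ over $k$. Let $\iota$ be the covering involution. Write the image of $\beta$ as $\alpha_M$, with $M$ of type I over $\kbar$ and $-\det M=f$.

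By Theorem~\ref{thm:vG}, we have $\coker(\sigma M)\simeq\coker M$ for each $\sigma\in\Gal(\kbar/k)$. Such an isomorphism lifts to the linear resolutions. Since $M$ is symmetric and $\coker M$ has only scalar endomorphisms, it follows that $\sigma M=g_\sigma^tMg_\sigma$ for some $g_\sigma\in\GL_6(\kbar)$, unique up to sign. The $g_\sigma$ form a cocycle in $\PGL_6$, which defines a central simple $k$-algebra $\calA$ of degree $6$. The adjoint involution of $M$ descends to an orthogonal involution on $\calA\otimes k(\bP^2)$. The center of its Clifford algebra becomes $\kbar(X)$ over $\kbar$, so it is the function field of a twist $X'\colon w^2=d\,f(x)$, with $d\in k^\times$. Let $\beta'\in\Br(k(X'))$ be the class of this Clifford algebra.

Over any field splitting $\calA$, the pair $(X',\beta')$ takes the form $(X_{M'},\alpha_{M'})$, for a matrix $M'$ of type I that is geometrically congruent to $M$. One such field is the function field of the Severi--Brauer variety of $\calA$. It is a regular extension of $k$, so it kills no residue of $\beta'$. Hence $\beta'\in\Br(X')$, and its geometric image is $\alpha_M$.

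We claim that $d$ is a square. Let $e\in H^2(\Xbar,\mu_2)$ lift $\alpha_M$. A lift of $\beta$ to $H^2(X,\bQ/\bZ(1))$ has Galois invariant image $e+h\otimes t$ in $H^2(\Xbar,\bQ/\bZ(1))$, for some $t\in\bQ/\bZ$. Thus $e$ is fixed by the Galois action defined by $X$. Using $\beta'$, we see that it is also fixed by the action defined by $X'$. If $d$ were not a square, we would get $\iota^*e=e$. But $\iota^*e=-e+(e\cdot h)h=e+h$ by Theorem~\ref{thm:vG}. This proves the claim.

So $X'=X$, and $\beta-\beta'$ is constant. If $\calA$ is split, we conclude by Proposition~\ref{prop:nets local}. Otherwise we use the relations for Clifford algebras in degree $2$ modulo $4$~\cite[Theorem~9.12]{KMRT}, which give
\[
2\beta'=[\calA],\qquad\beta'+\iota^*\beta'=0.
\]
The first shows that $\sum_v\inv_v\beta'(P_v)\in\{0,1/2\}$ for every adelic point. The class $[\calA]$ has order $2$, so there is a place $v$ with $\inv_v\calA=1/2$. Replacing $P_v$ by $\iota(P_v)$ changes the sum by $1/2$, and one of these two adelic points lies in $X(\Adeles)^{\beta'}=X(\Adeles)^\beta$.
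\end{proof}

%****************************************************************************
\section{Local invariants}\label{s:local}

From now on $M$ has type II or III, so that
\begin{equation}\label{eq:f}
f=a\det N-b^t\adj(N)\,b.
\end{equation}
When $N$ and $b$ are fixed, we write $X_a$ and $\alpha_a$ for $X_M$ and $\alpha_M$. In this section $K$ is a $p$-adic field with normalized valuation $v$.

\subsection{Trivial invariants}

Let $\eta$ denote a column of three linear forms in type II, and a column of two constants followed by a linear form in type III. The form
\[
a_\eta:=-2b^t\eta-\eta^tN\eta
\]
has the same degree as $a$, and the vector $(1,\eta(x))$ is isotropic for $q_x$ when $a=a_\eta$.

\begin{lemma}\label{lem:trivial}
Fix $N$ and $b$ over $K$. Suppose that $X_{a_\eta}$ is smooth for some $\eta$, and that $N(x_*)$ is nondegenerate and isotropic for some $x_*\in\bP^2(K)$. Then there is a nonempty open set of forms $a$ over $K$ for which $X_a$ is smooth, $X_a(K)\neq\emptyset$, and $\alpha_a$ vanishes on $X_a(L)$ for all finite extensions $L/K$.
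\end{lemma}

\begin{proof}
For $a=a_\eta$ we have $f=-b'^{\,t}\adj(N)\,b'$, where $b'=b+N\eta$. The form $\adj N(x_*)$ is nondegenerate and isotropic, hence universal, and $b'(x_*)$ takes all values as $\eta$ varies. So $f(x_*)\in K^{\times2}$ for $\eta$ in a nonempty open set. This set is Zariski dense, so it contains an $\eta$ for which $X_{a_\eta}$ is smooth. Fix such an $\eta$. For $a$ near $a_\eta$, the surface $X_a$ is smooth and has a $K$-point above $x_*$.

The entries of $b'$ have no common zero in $\bP^2(\overline K)$, since $X_{a_\eta}$ would be singular above it. By the Nullstellensatz, there is $\epsilon>0$ such that $\max_j|b'_j(x)|\ge\epsilon$ for every $L$ and every primitive $x\in\calO_L^3$. On the plane spanned by $(1,\eta(x))$ and the $y_j$-axis, $q_x$ has signed discriminant
\[
b'_j(x)^2-\big(a(x)-a_\eta(x)\big)N_{jj}(x).
\]
If $a$ is close enough to $a_\eta$, the second term has absolute value less than $|4|\epsilon^2$ for all $L$, $x$ and $j$. For each $x$, one of these discriminants is then a nonzero square in $L$. Apply Lemma~\ref{lem:evaluate}.
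\end{proof}

\subsection{Type II at a $2$-adic place}

\begin{lemma}\label{lem:dyadic}
Let $K$ be any finite extension of $\bQ_2$. There is a nonempty open set of matrices $M$ of type II over $K$ such that, whenever $X_M$ is smooth, the set $X_M(K)$ is nonempty and $\inv\alpha_M(P)=1/2$ for all $P\in X_M(K)$.
\end{lemma}

\begin{proof}
Choose $u\in\calO$ with $T^2+T+u$ irreducible modulo $\pi$. Choose linear forms $\ell_1,\ell_2\in\calO[x_1,x_2]$ such that
\[
c:=x_1\ell_2^2+x_2\ell_1^2
\]
is irreducible modulo $\pi$. This is possible because every binary cubic over a perfect field of characteristic $2$ has this shape. Define $M$ by
\[
q_x=x_1y_1^2+x_0y_1y_2+x_2y_2^2+\pi(\ell_1y_1+\ell_2y_2)y_3+\pi\big(x_0y_3^2+x_0^2y_0y_3+(ux_0^3+\pi^2c)y_0^2\big).
\]
Expanding determinants, we find $\det(2N)=-2\pi g$ and $16f=\det(2M)=\pi^2(x_0^6-4R)$, where
\[
g=x_0^3-4x_0x_1x_2-\pi x_0\ell_1\ell_2+\pi c,\qquad R=x_0^4x_1x_2+(ux_0^3+\pi^2c)\,g.
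\]
Let $x\in\calO^3$ be primitive.

Suppose first that $v(x_0)\ge1$. Then $c(x)$ is a unit, so $v(g(x))=1$ and $v(R(x))=3$. The polynomial $T^2+x_0^3T+R(x)$ has roots of valuation $3/2$, so it is irreducible over $K$. Hence $f(x)$ is nonzero and is not a square.

Suppose next that $x_0=1$. The form $q'=x_1y_1^2+y_1y_2+x_2y_2^2$ has unit discriminant. Splitting it off gives
\[
q_x\simeq q'\perp\pi q'',\qquad q''\equiv y_3^2+y_0y_3+uy_0^2\pmod\pi.
\]
In particular $f(x)\ne0$. By Hensel's lemma, an integral binary form of unit discriminant is hyperbolic if its reduction is isotropic. Otherwise its discriminant defines the unramified quadratic extension of $K$, and its nonzero values have even valuation. The reduction of $q''$ is anisotropic. So $f(x)$ is a square exactly when the reduction of $q'$ is anisotropic, as happens for $x=(1,1,u)$. In that case $q_x$ is anisotropic, since $q'$ and $\pi q''$ take values of even and odd valuation, respectively.

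We have shown that $f$ has no zero on the compact set of primitive vectors. Hence a small perturbation of $M$ changes the isometry class of none of the forms $q_x$. Apply Lemma~\ref{lem:evaluate}.
\end{proof}

\begin{remark}
There is no analogue of Lemma~\ref{lem:dyadic} over $\bR$, which accounts for the difficulty reported in~\cite[\S1]{HVA}. Indeed, suppose that the cubic $\det N=0$ is smooth. A general path from $x$ to $-x$ contains a point where the signature of $N$ changes sign, and there $N\simeq\langle1,-1,0\rangle$. At this point $f\ge0$ by~\eqref{eq:f}, and $\alpha_M$ vanishes at the real points above it.
\end{remark}

\subsection{Type III at an odd place}

Write $x\cdot y=x_0y_0+x_1y_1+x_2y_2$.

\begin{lemma}\label{lem:odd}
Suppose that $r$ is odd, and let $u\in\calO^\times$ be a nonsquare. Let $M$ be a matrix of type III over $K$ with $X_M$ smooth and
\[
q_x=u\,(x\cdot y)^2+\pi W(x;y_0,y_1,y_2)-y_3^2,
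\]
where $W$ is an integral form of bidegree $(2,2)$. Assume that there is no $x\in\bP^2(\overline{\bF}_r)$ for which the reduction of $W(x;\,\cdot\,)$ vanishes identically on the line $x\cdot y=0$. Then $\inv\alpha_M(P)=[L:K]/2$ for every finite extension $L/K$ and every $P\in X_M(L)$.
\end{lemma}

\begin{proof}
Let $P$ lie above the primitive vector $x\in\calO_L^3$. Choose $y',y''\in\calO_L^3$ with $x\cdot y'=1$, $x\cdot y''=0$ and $W(x;y'')$ a unit. On their span, $q_x\simeq\langle u,\pi\varepsilon\rangle$ for some $\varepsilon\in\calO_L^\times$. Thus $q_x$ contains $\langle u,\pi\varepsilon,-1\rangle$, and $\alpha_M(P)=(u,\pi\varepsilon)=(u,\pi)$ in $\Br(L)$. This is the restriction of the class of invariant $1/2$ in $\Br(K)$.
\end{proof}

%****************************************************************************
\section{The counterexamples}\label{s:global}

\subsection{Points where the rank can drop}\label{ss:Z}

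We work here over a field $k$ of characteristic $0$. Let $\Delta$ be the plane curve $\det N=0$, a cubic in type II and a quartic in type III. Suppose that $\Delta$ is smooth, so that $N$ has rank $2$ along it. Put
\[
\calL=\coker\big(N\colon\calO(1)^3\to\calO(2)^3\big)\quad\text{or}\quad
\calL=\coker\big(\left(\begin{smallmatrix}D&E\\E&F\end{smallmatrix}\right)\colon\calO^2\to\calO(2)^2\big),
\]
according to the type. This is a line bundle on $\Delta$. The resolution shows that $\calL$ has degree $9$ in type II and $12$ in type III, that $H^0(\calL(-3))=0$, and that every section of $\calL$ is the image of some $b$.

Let $Z\subset\Delta$ be the zero scheme of the section given by $b$, and suppose that it is a reduced divisor. Its points are the $x\in\Delta$ for which $b(x)$ lies in the image of $N(x)$. Thus, for every $a$, the matrix $M$ has rank at least $3$ away from $Z$.

\begin{lemma}\label{lem:contact}
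The restriction of $f$ to $\Delta$ is independent of $a$, has divisor $2Z$, and defines a geometrically irreducible double cover $w^2=f$ of $\Delta$. In type II, restriction of cubic forms to $Z$ is surjective, with kernel spanned by $\det N$.
\end{lemma}

\begin{proof}
The first two claims follow from~\eqref{eq:f}, because $\adj N$ is symmetric of rank $1$ along $\Delta$. Hence $\calL(-3)$ is a line bundle of order exactly $2$, and the cover is geometrically irreducible. Also $\calO_\Delta(3)(-Z)\simeq\calL(-3)$ has no sections, so the last claim follows by counting dimensions.
\end{proof}

Let $z$ be a closed point of $Z$, with homogeneous coordinates chosen in its residue field $k(z)$. Write $N(z)\simeq\langle-\lambda,\lambda\delta,0\rangle$ and $b(z)=N(z)y_z$. Then
\begin{equation}\label{eq:s}
q_z\simeq\langle s(a),-\lambda,\lambda\delta,0\rangle,\qquad\text{where }s(a):=a(z)-y_z^tN(z)y_z.
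\end{equation}
We call $z$ \defi{split} if $\delta$ is a square in $k(z)$. Since $f(z)=0$, we may regard $z$ as a closed point of $X_a$. If $X_a$ is smooth, then $s(a)\neq0$, and Lemma~\ref{lem:evaluate} gives
\begin{equation}\label{eq:alpha z}
\alpha_a(z)=(\delta,\,s(a)/\lambda)\in\Br(k(z)).
\end{equation}

\begin{lemma}\label{lem:general}
For general $(N,b)$, the curve $\Delta$ is smooth, $Z$ is a reduced divisor, and $X_{a_\eta}$ is smooth for some $\eta$. In type III, no six geometric points of $Z$ lie on a conic.
\end{lemma}

\begin{proof}
For $a=a_\eta$ we have $f(x)=\varphi(N(x),b'(x))$, where $b'=b+N\eta$ and $\varphi(n,\beta)=-\beta^t\adj(n)\beta$. Here $(n,\beta)$ ranges over the affine space of pairs consisting of a constant matrix of the same shape as $N$ and an arbitrary vector. Evaluation at any $x\neq0$ maps the space of pairs $(N,b')$ onto this space. By generic smoothness, the general such $f$ is smooth provided that the singular locus of $\varphi=0$ has codimension at least $3$.

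A singular point satisfies $\adj(n)\beta=0$. The loci $\beta=0$ and $\operatorname{rank}n\le1$ have codimension $3$. The remaining locus, where $n$ has rank $2$ and $\beta$ lies in its image, is irreducible of codimension $2$. It is not contained in the singular locus, because $\varphi(\operatorname{diag}(t,1,-1),(0,1,0)^t)=t$. So $X_{a_\eta}$ is smooth in general. The same argument, applied to $\det n$, shows that $\Delta$ is smooth.

The divisor $Z$ is a general member of the very ample system $|\calL|$, so it is reduced. In type III, the curve $\Delta$ has genus $3$ and $\dim|\calL|=9$, and any six points impose independent conditions on $|\calL|$. The divisors containing six points of a conic therefore form a family of dimension at most $5+3<9$.
\end{proof}

\subsection{Picard rank $1$}

For the rest of this section $k$ is a number field. We use two facts about thin sets, in the sense of~\cite[Chapter~3]{Serre}.
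\begin{enumerate}
\item[(T1)] Consider a smooth projective family over a geometrically integral $k$-variety. The geometric Picard rank of each fiber is at least that of the generic fiber, and equality holds at all $k$-points outside a thin set~\cite[Th\'eor\`eme~5.2]{Andre}; see also~\cite[\S8]{MP}.
\item[(T2)] Let $T\subset k^n$ be thin, let $R$ be a nonzero polynomial, and let $S$ be a finite set of places. There is a finite set $S'$ of finite places disjoint from $S$, and for each $v\in S'$ a residue class in $\bF_v^n$ on which $R\not\equiv0$, such that no point of $T$ lies in all of these classes.
\end{enumerate}
The second follows from~\cite[\S3.6]{Serre}. Namely, $T$ is a finite union of sets, each of which meets at most a fixed proportion $c<1$ of the classes modulo $v$ for infinitely many $v$. By weak approximation, (T2) implies that $k^n\setminus T$ is dense in $\prod_{v\in S}k_v^n$.

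\subsection{Choice of $N$ and $b$}

\begin{proposition}\label{prop:Nb}
Fix type II or type III, and let $\Phi$ be a nonzero polynomial in the coefficients of $M$. There is a pair $(N,b)$ over $k$ with the following properties.
\begin{enumerate}
\item The curve $\Delta$ is smooth, $X_{a_\eta}$ is smooth for some $\eta$, and $N(x_*)$ is nondegenerate and isotropic for some $x_*\in\bP^2(k)$.
\item The divisor $Z$ is reduced and equals $Z_1\sqcup\{z\}$, where all closed points of $Z_1$ are split, and $z$ is a closed point such that $a\mapsto a(z)\in k(z)$ is surjective.
\item At each real place, $Z$ has a real point, and $N(x)$ is indefinite for all $x\in\bP^2(\bR)$.
\item For some $a$ over $k$, we have $\Phi(M)\ne0$, and $X_a$ is smooth of geometric Picard rank $1$.
\item There are a finite set $\Sigma$ of finite places, a place $v_0\in\Sigma$, and forms $a_v$ over $k_v$ for $v\in\Sigma$, such that for all $a$ near $a_v$ the surface $X_a$ is smooth and has a $k_v$-point. On $X_a(k_v)$, the invariant of $\alpha_a$ is $1/2$ if $v=v_0$, and $0$ otherwise. Moreover,
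\[
\sum_{v\in\Sigma}\ \sum_{\qq\mid v}\inv_\qq\big(\delta,\,s(a_v)/\lambda\big)=0,
\]
where $\qq$ runs over places of $k(z)$. In type III we have $\Sigma=\{v_0\}$, and for $a$ near $a_{v_0}$ the invariant on $X_a(L)$ is $[L:k_{v_0}]/2$ for all finite extensions $L/k_{v_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each type we parametrize pairs $(N,b)$ by an open subset $\calP$ of an affine space.

\smallskip
\noindent{\bf Type II.} Let $\calP$ be the space of all pairs $(N,b)$, and take $Z_1=\emptyset$. For fixed general $N$, the pairs $(b,x)$ with $x\in Z$ form a vector bundle over $\Delta$. So the generic divisor $Z$ is irreducible. By Hilbert's irreducibility theorem and Lemmas~\ref{lem:contact} and~\ref{lem:general}, conditions (1) and (2) hold outside a thin subset of $\calP(k)$; for $x_*$ we take a rational zero of the linear form $N_{11}$ off $\Delta$. By (T1), the triples $(N,b,a)$ that fail the requirements in (4) form a thin set. By (T2), we can therefore achieve (1), (2) and (4) while confining $(N,b)$ to prescribed nonempty open sets at finitely many places. We prescribe these as follows.

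At a real place, we require $N(x)$ to be indefinite for all real $x\neq0$. This holds if the three coefficient matrices of $N$ are linearly independent and traceless. As $Z$ has odd degree, (3) follows.

Let $v_0$ be a $2$-adic place. There we take the projection of the open set of Lemma~\ref{lem:dyadic}.

Let $v_1$ be an odd place, with completion $K$ and residue field $\bF_r$. Identify $\bF_r^3$ with $\bF_{r^3}$. We require $N$ to be integral and to reduce to the net $\Tr_{\bF_{r^3}/\bF_r}(xy^2)$. We also require $\Delta$ to be smooth, and $Z_K$ to be reduced and to have a closed point that is not split. These conditions are open. To satisfy them, take any lift $N$ with $\Delta$ smooth. Over $\bF_{r^3}$, the net becomes $\langle\xi_1,\xi_2,\xi_3\rangle$ in suitable linear coordinates $\xi_i$. If $\varepsilon\in\bF_{r^3}$ is a nonsquare, then $(0:1:-\varepsilon)$ lifts to a closed point $z'\in\Delta$ of degree $3$ at which $\delta$ is a nonsquare. Since $\calL(-z')$ is very ample, a general $b$ with $z'\in Z$ gives a reduced $Z$.

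Now choose $(N,b)$, and put $\Sigma=\{v_0,v_1\}$. Choose $a_{v_0}$ such that $M$ lies in the open set of Lemma~\ref{lem:dyadic} and $X_M$ is smooth. At $v_1$, the form $N(x)$ is unimodular, hence isotropic, for all primitive $x\in\calO^3$. So $\alpha_a$ vanishes on $X_a(K)$ whenever $X_a$ is smooth. The map $a\mapsto s(a)\in k(z)\otimes K$ is surjective, and $\delta$ is a nonsquare at some place above $v_1$. We can thus choose $a_{v_1}$ such that $s(a_{v_1})$ is invertible and the sum in (5) vanishes. Adding $t\det N$ to $a_{v_1}$ does not change $s(a_{v_1})$ and adds $t(\det N)^2$ to $f$, so we may assume $f(1,0,0)=1$. A small perturbation makes $X_{a_{v_1}}$ smooth. This gives (5).

\smallskip
\noindent{\bf Type III: the parameter space.} Let $v_0$ be an odd place with completion $K$ and large residue field $\bF_r$. Choose $u,\pi\in k$ that are, respectively, a nonsquare unit and a uniformizer at $v_0$. We fix
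\[
D=ux_1^2+\pi x_0x_2.
\]
The $\GL_3$-orbit of $D$ is dense among quadratic forms, and all our conditions other than $\Phi\neq0$ are invariant under linear changes of $x$. So Lemma~\ref{lem:general} holds for general $B,C,E,F$, and the generic surface with this $D$ has geometric Picard rank $1$. After a change of coordinates over $k$, we may assume that $\Phi$ does not vanish identically on matrices with this $D$.

Choose a field $\Lambda$ of degree $6$ over $k$ in which $v_0$ is inert and all real places split completely. Given $(\xi_0,\mu,\nu,\tau)\in\Res_{\Lambda/k}\bA^4=\bA^{24}$ with $\xi_0$ and $\mu$ invertible, put
\[
\xi=\big(\xi_0,\ 1,\ (\mu^2-u)/(\pi\xi_0)\big),\qquad\text{so that }D(\xi)=\mu^2.
\]
Let $\calP\subset\bA^{24}$ be the open set on which evaluation at $\xi$ is a bijection from quadratic forms to $\Lambda$. On $\calP$, define $B,C,E,F$ by
\[
E(\xi)=\mu\nu,\qquad F(\xi)=\nu^2,\qquad B(\xi)=\tau\mu,\qquad C(\xi)=\tau\nu.
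\]
Then $\xi$ defines a subscheme $Z_1\subset Z$ of degree $6$. It is split, because $N(\xi)$ is the form $(\mu y_1+\nu y_2)^2-y_3^2$.

The map from $\calP$ to the space of quadruples $(B,C,E,F)$ is dominant. Indeed, for a general quadruple over $\kbar$, the divisor $Z$ avoids $x_0x_1D=0$. By Lemma~\ref{lem:general}, any six of its points give a preimage, with $\mu=\sqrt D$, $\nu=E/\mu$ and $\tau=B/\mu$.

For fixed general $(\xi_0,\mu,\nu)$, the parameter $\tau$ gives all $b$ with $Z_1\subset Z$. The system $|\calL(-Z_1)|$ has degree $6$ on a curve of genus $3$, so it has no base points. Hence the pairs $(\tau,x)$ with $x\in Z-Z_1$ form a vector bundle over $\Delta$, and the generic divisor $Z-Z_1$ is irreducible. By Lemma~\ref{lem:general} it lies on no conic. For $x_*$ we take a rational point of the conic $D=0$ off $\Delta$. As in type II, we can now achieve (1), (2) and (4) with a point of $\calP(k)$ lying in prescribed nonempty open sets at the real places and at $v_0$.

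\smallskip
\noindent{\bf Type III: real places.} We require $F$ to be positive definite. Since the points of $Z_1$ are real, this gives (3). To see that the condition can be met in $\calP(\bR)$, take $F$ positive definite and $E$ small, with $\Delta$ smooth. Then $DF-E^2$ changes sign, so $\Delta(\bR)$ is infinite. Choose six real points of $\Delta$ that lie on no conic and avoid $x_0x_1D=0$. At these points $D=E^2/F>0$, so they define real values of $\xi_0$, $\mu$ and $\nu$.

\smallskip
\noindent{\bf Type III: the place $v_0$.} The quartic
\[
\Gamma\colon\ 2x_0^2x_1x_2+x_0x_2^3+x_1^4=0
\]
over $\bF_r$ is geometrically irreducible: as a polynomial in $x_0$ it is primitive, and its discriminant $x_2(x_2^5-8x_1^5)$ is not a square. It has $r^6+O(r^3)$ points over $\bF_{r^6}$. By B\'ezout's theorem, only $O(r^5)$ of them lie on a conic defined over $\bF_r$. Choose a point on no such conic, and lift it to $\xi=(\xi_0,1,\xi_2)$, with coordinates in the ring of integers $\calO'$ of $\Lambda\otimes K$. Evaluation at $\xi$ identifies the quadratic forms over $\calO$ with $\calO'$.

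Since $D(\xi)\equiv u\pmod\pi$, we can write $D(\xi)=\mu^2$ with $\mu\in\calO'$. Put
\[
B=ux_0x_1,\qquad E=ux_1x_2-\pi x_0^2,\qquad\nu=E(\xi)/\mu,\qquad\tau=B(\xi)/\mu.
\]
This defines a point of $\calP(K)$. Using the equation of $\Gamma$, we find
\begin{align*}
F(\xi)&=E(\xi)^2/D(\xi)\equiv u\xi_2^2-\pi(2\xi_0^2\xi_2+\xi_0\xi_2^3)\equiv u\xi_2^2+\pi\pmod{\pi^2},\\
C(\xi)&=B(\xi)E(\xi)/D(\xi)\equiv u\xi_0\xi_2\pmod\pi.
\end{align*}
Thus $F\equiv ux_2^2+\pi x_1^2\pmod{\pi^2}$, and $C=ux_0x_2+\pi C_1$ with $C_1$ integral. Take $a=ux_0^2+\pi a_1$ with $a_1$ integral. Then $q_x$ has the shape in Lemma~\ref{lem:odd}, with
\[
W\equiv a_1y_0^2+2C_1y_0y_2+x_0x_2y_1^2-2x_0^2y_1y_2+x_1^2y_2^2\pmod\pi.
\]
At $x=(0,1,0)$ we have $f/\pi^2\equiv u(C_1^2-a_1)\pmod\pi$. Fix the value $a_1(0,1,0)$ so that this is $1$. Then $f(0,1,0)\in K^{\times2}$.

Suppose that $W(x;\,\cdot\,)$ vanishes on the line $x\cdot y=0$ for some $x\in\bP^2(\overline{\bF}_r)$. The term in $y_1y_2$ shows that $x\ne(1:0:0)$. Evaluating $W$ at $(0,x_2,-x_1)$, and pairing this vector with $(x_1,-x_0,0)$, we get
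\[
x\in\Gamma,\qquad C_1x_1^2+x_0^2x_2^2+x_0^3x_1=0.
\]
This leaves at most $16$ points, which are independent of $a_1$ and differ from $(0:1:0)$. For each of them the line $x\cdot y=0$ contains a point with $y_0\neq0$, so at most one value of $a_1(x)$ is excluded. Since $r>16$, we can choose $a_1$ to avoid all these values.

The conditions on $W$ and on $f(0,1,0)$ are open in $M$. So for every point of $\calP(k)$ that is near the one just constructed and satisfies (1), we can choose $a_{v_0}$ satisfying them, with $X_{a_{v_0}}$ smooth. Lemma~\ref{lem:odd} gives the invariants stated in (5). By~\eqref{eq:alpha z}, it also shows that the sum in (5) equals $[k(z):k]/2=3$, which is $0$ in $\bQ/\bZ$.
\end{proof}

\subsection{Choice of $a$}\label{ss:a}

Fix the data given by Proposition~\ref{prop:Nb}. Choose a finite set $S$ of finite places, containing $\Sigma$ and the $2$-adic places, so large that the following hold over the ring $\calO_S$ of $S$-integers.
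\begin{itemize}
\item The entries of $N$ and $b$ are integral, $\Delta$ is smooth, and the equations of $Z$ define a finite \'etale $\calO_S$-scheme.
\item At each closed point of $Z$, the chosen coordinates are $S$-integral and generate the unit ideal. The isometry~\eqref{eq:s} is defined over the $S$-integers of the residue field, and $\lambda$ and $\delta$ are $S$-units.
\item Evaluation at $z$ maps the $S$-integral forms $a$ onto the $S$-integers of $k(z)$.
\item For each finite $v\notin S$, there is a point of $\Delta(\bF_v)$ at which $f$ is a nonzero square.
\end{itemize}
The last condition can be met by Lemma~\ref{lem:contact} and the Weil bounds. It does not involve $a$.

For $v\in S\setminus\Sigma$, choose $a_v$ in the open set of Lemma~\ref{lem:trivial}. By Proposition~\ref{prop:Nb}(4) and (T1), there is a thin set of forms $a$ outside which $\Phi(M)\neq0$ and $X_a$ is smooth of geometric Picard rank $1$. Apply (T2) to this set, with $R(a)=\operatorname{Norm}_{k(z)/k}s(a)$. We obtain a set $S'$ and a residue class for each $v\in S'$; let $a_v$ be a form in this class. Then
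\begin{equation}\label{eq:sum}
\sum_{v\in S\cup S'}\ \sum_{\qq\mid v}\inv_\qq\big(\delta,\,s(a_v)/\lambda\big)=0.
\end{equation}
Indeed, the terms above $\Sigma$ sum to zero, and those above $S\setminus\Sigma$ vanish by~\eqref{eq:alpha z} and Lemma~\ref{lem:trivial}. Those above $S'$ are symbols of units at odd places.

By Dirichlet's theorem on primes in ray classes, there is $s\in k(z)^\times$, as close as we like to $s(a_v)$ above each $v\in S\cup S'$, whose divisor away from $S\cup S'$ is a single prime $\pp$. At each real place of $k(z)$ we have $\delta>0$, because $N(z)$ is indefinite. So~\eqref{eq:sum} and the reciprocity law give $\inv_\pp(\delta,s/\lambda)=0$. In other words,
\begin{equation}\label{eq:p splits}
\delta\text{ is a square modulo }\pp.
\end{equation}

Finally, choose an $S$-integral form $a$ with $s(a)=s$ that is close to $a_v$ for all $v\in S\cup S'$. In type III, the form $a$ is determined by $s$. In type II, it is determined up to adding $t\det N$, and we choose $t\in\calO_S$ by strong approximation. No condition is imposed at the archimedean places.

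\begin{proposition}\label{prop:invariants}
The surface $X_a$ is a K3 surface of geometric Picard rank $1$, and $\Phi(M)\ne0$. For every place $v$, the set $X_a(k_v)$ is nonempty, and for $P\in X_a(k_v)$ we have
\[
\inv_v\alpha_a(P)=\begin{cases}1/2,&\text{if }v=v_0,\\0,&\text{if }v\neq v_0.\end{cases}
\]
If $v\notin\Sigma$, then $\alpha_a$ vanishes on $X_a(L)$ for all finite extensions $L/k_v$.
\end{proposition}

\begin{proof}
The first assertion follows from the congruences at $S'$. The places in $S$ are covered by Proposition~\ref{prop:Nb}(5) and Lemma~\ref{lem:trivial}. At a real place, a real point of $Z$ gives a real point of $X_a$, and the indefinite form $N(x)$ supplies a hyperbolic plane in $q_x$. Complex places need no argument.

Let $v\notin S$ be finite. The last condition on $S$ and Hensel's lemma show that $X_a(k_v)\neq\emptyset$. Let $L/k_v$ be finite, and let $x\in\calO_L^3$ be primitive, with reduction $\bar x$. By Hensel's lemma and Lemma~\ref{lem:evaluate}, it suffices to show that $q_{\bar x}$ contains a hyperbolic plane over the residue field of $L$. This is automatic if $q_{\bar x}$ has rank at least $3$. Otherwise $\bar x$ lies in the reduction of $Z$, and $q_{\bar x}$ is similar to a reduction of~\eqref{eq:s}. If $\bar x$ comes from $Z_1$, then $\delta$ is a square, because $Z_1$ is split. If $\bar x$ comes from $z$, then $s$ reduces to zero. So the prime of $k(z)$ in question is $\pp$, and $\delta$ reduces to a square by~\eqref{eq:p splits}. In both cases $\langle-\lambda,\lambda\delta\rangle$ reduces to a hyperbolic plane.
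\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:invariants} gives a matrix $M$ of either type II or type III such that $X_M$ has geometric Picard rank $1$, $X_M(\Adeles)\neq\emptyset$ and $X_M(\Adeles)^{\alpha_M}=\emptyset$. The class $\alpha_M$ is then nonconstant, hence transcendental. Since $\Phi$ was arbitrary, these matrices are Zariski dense. By Theorem~\ref{thm:vG}, the surfaces are Zariski dense in moduli. This proves (1).

In type II, the point $z\in X_M$ has degree $9$, and the fiber over a rational point of $\bP^2$ has degree $2$. So there is a zero-cycle of degree $1$. In type III, let $P$ be a point of $X_M$ over a finite extension $k'/k$. By Propositions~\ref{prop:Nb}(5) and~\ref{prop:invariants}, the invariants of $\alpha_M(P)\in\Br(k')$ sum to $[k':k]/2$. Hence $[k':k]$ is even. This proves (2).

Part (3) follows from Propositions~\ref{prop:nets local} and~\ref{prop:nets global}. \qed

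%****************************************************************************
\section{Density}\label{s:density}

The matrices of a given type with coefficients in the ring of integers of a number field $k$ form a lattice in a real vector space. We measure density by counting lattice points in large balls.

\begin{proposition}\label{prop:density}
In types II and III, the matrices $M$ for which $X_M$ is smooth and $\alpha_M$ obstructs the Hasse principle have density zero.
\end{proposition}

\begin{proof}
Let $v$ be an odd place with completion $K$ and large residue field $\bF_r$, and let $u$ be a nonsquare unit. Choose $M$ modulo $\pi^2$ uniformly at random. Fix lifts $x\in\calO^3$ of the $r^2$ points $(1,*,*)$ of $\bP^2(\bF_r)$, and let $E_x$ be the event that $q_x\simeq\langle1,-u,\pi,-\pi u\rangle$ modulo $\pi^2$. Let $H$ be the event that $q_{(0,0,1)}$ is unimodular and hyperbolic.

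In both types, having rank $2$ is a geometrically irreducible condition of codimension $3$ on $q_x$. Given that $q_x$ has rank $2$ modulo $\pi$, the event $E_x$ asks that two independent binary forms over $\bF_r$ be anisotropic. So $E_x$ has probability $(1/4+o(1))r^{-3}$, while $H$ has probability $1/2+o(1)$. These events are pairwise independent, because forms of positive degree take independent values at points with distinct reductions. By inclusion-exclusion, the probability that $H$ and some $E_x$ both occur is at least
\[
r^2\big(1/8+o(1)\big)r^{-3}-O(r^4\cdot r^{-6})\ \ge\ \frac1{9r}.
\]
When this happens and $X_M$ is smooth, Lemma~\ref{lem:evaluate} shows that $\inv_v\alpha_M$ takes both values on $X_M(K)$. Then $\alpha_M$ does not obstruct the Hasse principle.

By the Chinese remainder theorem, the upper density in question is at most $\prod_v\big(1-1/(9r_v)\big)$, for any finite set of odd places $v$ with large residue fields $\bF_{r_v}$. Since $\sum_v1/r_v$ diverges, the density is zero.
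\end{proof}

%****************************************************************************
\end{document}
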